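\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\err}{\mathfrak e}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Tracy--Widom law for the extreme singular values\\ of a large auto-covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
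\maketitle

\begin{abstract}
Consider the lag-$s$ auto-covariance matrix $X_T=T^{-1}\sum_{t=1}^{T}\varepsilon_{t+s}\varepsilon_t^\top$ of a $p$-dimensional real noise with independent standardized entries, where $p/T$ has a positive limit. Wang and Yao proved that the largest eigenvalue of $X_TX_T^\top$ tends to the right edge of the limiting spectrum. This paper determines its fluctuations. First, for identically distributed entries, the Tracy--Widom law holds on the scale $T^{-2/3}$ if and only if $x^4\PP(|\varepsilon_{11}|>x)\to0$. The lag may depend on $T$ in any way. Second, the limits at distinct lags are independent. The Tracy--Widom law is also obtained for the smallest non-zero eigenvalue when $\lim p/T>1$, and for the largest noise eigenvalue of a factor model. The proofs compare $X_T$ with a product of two independent Gaussian matrices.

\medskip\noindent
\textbf{Keywords} Auto-covariance matrix $\cdot$ Singular values $\cdot$ Largest eigenvalue $\cdot$ Tracy--Widom law $\cdot$ Local law $\cdot$ Factor model

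\noindent\textbf{Mathematics Subject Classification} 60B20 $\cdot$ 60F05 $\cdot$ 62M10
\end{abstract}

\section{Introduction}

Let $\varepsilon_t=(\varepsilon_{1t},\dots,\varepsilon_{pt})^\top$, $t\ge1$, have independent real entries with mean zero and variance one. For a positive integer $s$, put
\[
X_T=X_T^{(s)}=\frac1T\sum_{t=1}^{T}\varepsilon_{t+s}\varepsilon_t^\top,\qquad A_T=X_TX_T^\top ,
\]
and denote the eigenvalues of $A_T$ by $l_1\ge\dots\ge l_p$, or by $l_k^{(s)}$ when the lag matters. These matrices arise from the factor model
\begin{equation}\label{factor}
x_t=\Lambda f_t+\varepsilon_t
\end{equation}
of \cite{LamYao,LWY}. There the number of factors is estimated by counting the singular values of the auto-covariance matrix of $(x_t)$ that stand out from those due to the noise. A threshold with a prescribed error probability requires the distribution of $l_1$, and not only its limit. We work in the regime $y:=p/T\to y_\infty\in(0,\infty)$.

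For sample covariance matrices this question is well understood. The limit of the largest eigenvalue was found in \cite{YBK}, and its convergence to the Tracy--Widom law $\mathrm{TW}_1$ of \cite{TW} was proved for Gaussian data in \cite{Johnstone}. General populations are treated in \cite{LS,KY,FJ}, and independent observations with dependent coordinates in \cite{ChenLyu}. For identically distributed entries the sharp condition is
\begin{equation}\label{tail}
\lim_{x\to\infty}x^4\,\PP(|\varepsilon_{11}|>x)=0 .
\end{equation}
It was discovered for Wigner matrices by Lee and Yin \cite{LeeYin} and extended to covariance matrices by Ding and Yang \cite{DingYang}.

Less is known at a positive lag. Limiting spectral distributions were obtained in \cite{Jin} for the symmetrized matrix, in \cite{LPY,WY} for $A_T$, and in \cite{BoseHachem,YaoYuan} for $X_T$ itself. The work closest to ours is that of Wang and Yao \cite{WY}, who showed by the moment method that $l_1$ converges to the right edge under a fourth moment condition; see \cite{WYultra} for $p/T\to0$. Li, Wang and Yao \cite{LWY} then found the limits of the leading eigenvalues in \eqref{factor} with Gaussian noise. To our knowledge, the limiting distribution of $l_1$ has not been determined, even for Gaussian entries. The results on covariance matrices do not apply, because the two factors of $X_T$ share their columns. A linearization of $X_T$ has zero blocks, so it violates the non-degeneracy assumption of the edge universality theorem for correlated matrices \cite{AEKS}. For polynomials in Wigner matrices, where the same difficulty occurs, local laws are proved in \cite{EKN} and bulk universality in \cite{GHW}.

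The purpose of this paper is to show that
\[
T^{2/3}\,\frac{l_1-b_+}{\sigma_+}\Longrightarrow \mathrm{TW}_1
\]
with the explicit constants \eqref{const}, and that for identically distributed entries this holds exactly under \eqref{tail}. Condition \eqref{tail} is weaker than a finite fourth moment. The result covers every sequence of lags and any fixed number of leading eigenvalues, and distinct lags give independent limits. We also treat the left edge when $y_\infty>1$, and the model \eqref{factor}.

Our proof removes the correlation between the two factors of $X_T$ by a Gaussian interpolation. The derivative along this interpolation consists of traces with two resolvents, whose a priori size is $T^{1/3}$. The main observation is that these traces solve a $2\times2$ linear system which remains invertible at the edge, although the equation for the Stieltjes transform is singular there. Several of our tools come from earlier work: Green function comparison \cite{EYY}, the cumulant proof of isotropic equations \cite{HKR}, Bernoulli interpolation and the induction on scales \cite{KY}, and the separation of large entries followed by moment matching \cite{LeeYin,DingYang}. Two-resolvent estimates are used for related purposes in \cite{CES,BCEHK,GHW}.

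Section \ref{sec:prelim} collects notation and states two resolvent estimates. Section \ref{sec:TW} gives the main theorems and reduces them to a comparison with independent Gaussian matrices, which is carried out in Section \ref{sec:comp}. The resolvent estimates are derived in Section \ref{sec:res}.

\section{Some notation and resolvent identities}\label{sec:prelim}

\subsection{The edges}

Throughout, $y=p/T$ is the finite-sample ratio, and $C,c$ are positive constants that may change from line to line. Let $\tau_\pm=(-1\pm\sqrt{1+8y})/4$ be the roots of $2\tau^2+\tau=y$, and set
\begin{equation}\label{const}
b_\pm=4\tau_\pm(1+\tau_\pm)^3=\frac{-1+20y+8y^2\pm(1+8y)^{3/2}}8,\qquad
\sigma_\pm=\frac{b_\pm(1+8y)^{1/6}}{(y+\tau_\pm)^{2/3}} .
\end{equation}
The minus sign is used only when $y_\infty>1$, in which case $\tau_-<-1$. We fix one sign and drop it from the notation. In both cases
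\begin{equation}\label{gap}
y-\tau^2=\tau(1+\tau)\ge c,\qquad y+\tau=2\tau(1+\tau).
\end{equation}
Define
\[
h(g)=\frac g{1-g^2},\qquad \zeta(g)=-\frac yg-h(g),\qquad g_*=-\sqrt{\frac{\tau}{1+\tau}},\qquad E_*=\sqrt b .
\]
The number $g_*$ is bounded and stays away from $0$ and $\pm1$. With $t=gh(g)$ we have $\zeta(g)=-(y+t)/g$ and $\zeta'(g)=(1+t)(y-t-2t^2)/t$. Hence
\begin{equation}\label{crit}
g_*h(g_*)=\tau,\qquad\zeta(g_*)=E_*,\qquad\zeta'(g_*)=0,\qquad|\zeta''(g_*)|\ge c .
\end{equation}

\subsection{Stochastic domination}

\begin{definition}
An event holds with \textbf{high probability} if its complement has probability $O(T^{-k})$ for every $k$. We write $\xi\prec\Psi$, or $\xi=O_\prec(\Psi)$, if $|\xi|\le T^\nu\Psi$ with high probability for every $\nu>0$. For a matrix, $M\prec\Psi$ means that $x^\top Mx'\prec\Psi$ uniformly in deterministic unit vectors $x,x'$.
\end{definition}

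\begin{definition}
An \textbf{edge point} is a deterministic sequence $z=z_T\in\mathbb C^+$ with $|z-E_*|\prec T^{-2/3}$ and $T^{-2/3}\prec\im z$.
\end{definition}

We write $\av M=T^{-1}\tr M$. The letter $\sA$ denotes a deterministic matrix of bounded norm. Three standard facts will be used freely.
\begin{enumerate}
\item If $M\prec\Psi$, then $\tr(\sA M)\prec\|\sA\|_1\Psi$, where $\|\cdot\|_1$ is the trace norm. This follows from the singular value decomposition of $\sA$.
\item Every moment of the variables below is bounded by a power of $T$. So a bound $\prec\Psi$, with deterministic $\Psi\ge T^{-C}$, is equivalent to the same bound on all $L^k$ norms.
\item Suppose a bound holds uniformly in finitely many bounded scalar parameters, and the quantity is Lipschitz in them with constant $\prec T^C$. By a net argument it then holds for all their values simultaneously, and so also for random values.
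\end{enumerate}

\subsection{Linearization}

\begin{definition}\label{def:adm}
Let $w=(w_\alpha)$, $\alpha=(i,t)$, be a $p\times n$ matrix with independent real entries, $n\le CT$. Let $P_1,P_2$ be deterministic real $n\times T$ matrices such that $P_a^\top P_a=I$ and $K:=P_1^\top P_2$ satisfies $\tr K=\tr K^2=0$. The pair $Y_a=wP_a$, $a=1,2$, is \textbf{admissible} if, for some $q\in[T^{-1/2},T^{-c}]$,
\begin{gather}
\E|w_\alpha-\E w_\alpha|^k\le C_kT^{-3/2}q^{k-3}\quad(k\ge3),\label{M1}\\
\sum_\alpha\Big(\var w_\alpha-\frac1T\Big)^2\le \frac{q^4}T,\qquad\|\E w\|=o(1),\qquad\|\E w\|_\HS\le q\sqrt T .\label{M2}
\end{gather}
It is \textbf{standard} if moreover $\E w=0$, $\var w_\alpha=1/T$ and $q=T^{-1/2}$.
\end{definition}

Our estimates are uniform over pairs with given constants and a given rate $o(1)$. By \eqref{M1}, $w_\alpha-\E w_\alpha\prec q$ and $\var w_\alpha\le C/T$. Truncation at $1$ and the matrix Bernstein inequality \cite{Tropp} therefore give $\|w\|\prec1$.

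Put $Y=\diag(Y_1,Y_2)$ and
\[
Q=\begin{pmatrix}0&I_T\\I_T&0\end{pmatrix},\quad
B=-\begin{pmatrix}zI_{2p}&0\\0&Q\end{pmatrix},\quad
W=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix},\quad G(z)=(B+W)^{-1}.
\]
The eigenvalues of $H=YQY^\top$ are plus and minus the singular values of $Y_1Y_2^\top$. By the Schur complement formula, $\det(B+W)=\det(-Q)\det(H-z)$ and
\begin{equation}\label{schur}
G=G^\top=U^\top(H-z)^{-1}U-\diag(0,Q),\qquad U=(I_{2p},\,YQ),\quad\|U\|\prec1 .
\end{equation}
Write $z=E+\ii\eta$. It follows from \eqref{schur} that, as quadratic forms,
\begin{equation}\label{ward}
G^*G,\ GG^*\le2\|U\|^2\,\frac{\im G}{\eta}+2I,\qquad \frac{\im G}\eta\ge0 .
\end{equation}
For real $x$, the function $x^\top Gx$ is a real constant plus the Stieltjes transform of a positive measure. Therefore
\begin{equation}\label{mono}
|x^\top G(E+\ii\eta')x|\le(1+\eta/\eta')\,|x^\top G(E+\ii\eta)x|,\qquad0<\eta'\le\eta .
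\end{equation}

We label the two blocks of size $p$ by $1,2$ and the two blocks of size $T$ by $\bar1,\bar2$. Let $e_{ai}$ be the $i$-th basis vector of block $a$, and let $\tilde e_{at}$ be the $t$-th row of $P_a$, placed as a vector in block $\bar a$. With $\partial_\alpha=\partial/\partial w_\alpha$,
\[
\Delta_\alpha:=\partial_\alpha W=\sum_{a=1}^2(e_{ai}\tilde e_{at}^\top+\tilde e_{at}e_{ai}^\top),\qquad\partial_\alpha G=-G\Delta_\alpha G .
\]
Set $I_{ab}=\sum_ie_{ai}e_{bi}^\top$ and $J_{ab}=\sum_t\tilde e_{at}\tilde e_{bt}^\top$. Their only non-zero blocks are $I_p$ in position $(a,b)$ and $P_a^\top P_b$ in position $(\bar a,\bar b)$, respectively. Direct multiplication gives $T^{-1}\sum_\alpha\Delta_\alpha M\Delta_\alpha=\cS[M]+\cR[M]$, where
\begin{equation}\label{SR}
\cS[M]=\sum_{a,b}\big(\av{J_{ab}^\top M}I_{ab}+\av{I_{ab}^\top M}J_{ab}\big),\qquad
\cR[M]=\frac1T\sum_{a,b}\big(I_{ab}M^\top J_{ab}+J_{ab}M^\top I_{ab}\big).
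\end{equation}
For a second pair $(wP_1',wP_2')$ built on the same $w$, we have likewise $T^{-1}\sum_\alpha\Delta_\alpha M\Delta'_\alpha=\cS'[M]+\cR'[M]$. Here $\cS',\cR'$ are given by \eqref{SR} with $P_a^\top P_b'$ in place of $P_a^\top P_b$.

Finally, define
\[
g=\av{I_{11}G}=\av{I_{22}G}=\frac{\tr(H-z)^{-1}}{2T},\qquad d=\av{I_{12}G}=\av{I_{21}G},\qquad
\Pi(g)=\diag\Big(\frac gyI_{2p},\ R(g)\Big),
\]
where $R(g)=-(g+Q)^{-1}=(g-Q)/(1-g^2)$. The two traces defining $g$ agree because $Y_1Y_2^\top$ is square. The diagonal blocks of $R(g)$ equal $h(g)I_T$.

\begin{definition}
Let $\Phi(x)=\frac12+\frac1\pi\arctan x$. The \textbf{smoothed counting function} is
\[
L(z)=\tr\Phi\Big(\frac{H-E}\eta\Big)=2p+\frac1\pi\im\tr\log(H-z).
\]
\end{definition}

Differentiating $\log\det(B+W)$ gives
\begin{equation}\label{dL}
\partial_\alpha^kL=\frac{(-1)^{k-1}(k-1)!}{\pi}\im\tr(G\Delta_\alpha)^k,\qquad k\ge1 .
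\end{equation}

\subsection{Several lags and two resolvent estimates}\label{sec:two}

Let $s_1,\dots,s_m$ be distinct positive integers, and put $s_{j1}=s_j$, $s_{j2}=0$. Let the columns of $w$ be those vectors $\varepsilon_t/\sqrt T$ that occur in some $X_T^{(s_j)}$, so that $n\le(m+1)T$. Let $P_{ja}$ select the times $s_{ja}+1,\dots,s_{ja}+T$. Then $X_T^{(s_j)}=(wP_{j1})(wP_{j2})^\top$, and
\[
K_{ja,kb}:=P_{ja}^\top P_{kb}\quad\text{has entries}\quad K_{ja,kb}(t,t')=\mathbf 1\{t+s_{ja}=t'+s_{kb}\}.
\]
In particular $K_{j1,j2}$ is strictly triangular. Given $j,k$, call $(a,b)$ \emph{off-diagonal} if $(j,a)\ne(k,b)$. The four shifts $s_{ja}-s_{kb}$ are $s_j-s_k$, $s_j$, $-s_k$ and $0$. Hence
\begin{equation}\label{orth}
\tr(K_{ja,kb}^\top K_{ja',kb'})=0\quad\text{if $(a,b)$ is off-diagonal and }(a',b')\ne(a,b).
\end{equation}
For off-diagonal $(a,b)$ and a block matrix $M$, write
\[
[M]_{ab}=T^{-1}\tr M_{ab},\qquad\{M\}_{ab}=T^{-1}\tr(K_{ja,kb}^\top M_{\bar a\bar b}).
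\]

The \emph{Gaussian family} is
\begin{equation}\label{family}
Y_{ja}^\theta=\sqrt\theta\,wP_{ja}+\sqrt{1-\theta}\,Y_{ja}^0,\qquad0\le\theta\le1,
\end{equation}
where $w$ and the $2m$ matrices $Y^0_{ja}$ are independent, with independent $N(0,1/T)$ entries. We call the case $\theta=0$ the \emph{reference model}. After concatenating $w$ and the $Y^0_{ja}$ into one matrix, every $(Y_{j1}^\theta,Y_{j2}^\theta)$ is a standard pair. The corresponding isometries satisfy $(P^{\theta}_{ja})^\top P^\theta_{kb}=\theta K_{ja,kb}$ for $(j,a)\ne(k,b)$. We denote by $H_j,G_j,L_j$ the objects attached to the $j$-th pair.

The next two propositions are proved in Section \ref{sec:res}.

\begin{proposition}\label{prop:weak}
Consider an admissible pair. Put $V=\E W$, and let $\Pi_*=(\Pi(g_*)^{-1}+V)^{-1}$, a real matrix of bounded norm. There is $c>0$ such that, at every edge point,
\[
|g-g_*|+|d|\prec T^{-c},\qquad G-\Pi_*\prec T^{-c}.
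\]
For a standard pair, moreover, $G-\Pi(g)\prec T^{-1/6-c}$.
\end{proposition}

\begin{proposition}\label{prop:gauss}
In the Gaussian family let $G=G_j(z)$ and $G'=G_k(z')$, where $z,z'$ are edge points or their complex conjugates. The following hold uniformly in $\theta$.

\noindent(i) $g-g_*\prec T^{-1/3}$ and $\av{\sA(G-\Pi(g))}\prec T^{-2/3}$.

\noindent(ii) If $(a,b)$ and $(a',b')$ are off-diagonal, then $\{GI_{ab}G'\}_{a'b'}=\varkappa+O_\prec(T^{-1/6})$, where $\varkappa$ is deterministic and does not depend on $z,z'$.
\end{proposition}

\section{Fluctuations of the extreme eigenvalues of $A_T$}\label{sec:TW}

Let $(\mathfrak a_1,\dots,\mathfrak a_k)$ be the limit in law of $(N^{2/3}(\lambda_i-2))_{i\le k}$, where $\lambda_1\ge\lambda_2\ge\cdots$ are the eigenvalues of an $N\times N$ GOE matrix with limiting spectrum $[-2,2]$. Thus $\mathfrak a_1$ has law $\mathrm{TW}_1$.

\begin{theorem}\label{thm:main}
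Fix $m$, and let $s_1,\dots,s_m$ be distinct positive integers, which may depend on $T$. Assume that:

\noindent(a) The $\varepsilon_{it}$ are independent and real, with $\E\varepsilon_{it}=0$, $\E\varepsilon_{it}^2=1$ and $\PP(|\varepsilon_{it}|>x)\le C_0x^{-4}$ for all $x>0$. Moreover $T^{-1/2}\max|\varepsilon_{it}|\to0$ in probability, the maximum being over the entries that occur in the matrices $X_T^{(s_j)}$.

\noindent(b) $p=p(T)$ and $y=p/T\to y_\infty\in(0,\infty)$ as $T\to\infty$.

\noindent Then, for every fixed $k$, the $m$ vectors
\[
\frac{T^{2/3}}{\sigma_+}\big(l_1^{(s_j)}-b_+,\dots,l_k^{(s_j)}-b_+\big),\qquad j=1,\dots,m,
\]
converge jointly in law to independent copies of $(\mathfrak a_1,\dots,\mathfrak a_k)$. If $y_\infty>1$, the $m$ variables $T^{2/3}(b_--l_T^{(s_j)})/\sigma_-$ converge jointly in law to independent $\mathrm{TW}_1$ variables.
\end{theorem}

\begin{remark}
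Condition (a) holds when the fourth moments are bounded and satisfy the Lindeberg condition of \cite{WY}. For $p=T$ the constants are $b_+=27/4$ and $\sigma_+=3^{8/3}2^{-4/3}$. If $F_1$ is the distribution function of $\mathrm{TW}_1$, the statistic $\max_{s\le m}T^{2/3}(l_1^{(s)}-b_+)/\sigma_+$ has limiting distribution function $F_1^m$. This calibrates a white noise test based on several lags.
\end{remark}

The main step is the following comparison, whose proof is postponed to Section \ref{sec:comp}.

\begin{proposition}\label{prop:comp}
Assume (a) and (b). Fix $r$, indices $j_1,\dots,j_r\le m$ and edge points $z_1,\dots,z_r$. Let $F=F_T:\mathbb R^r\to\mathbb R$ be smooth, with derivatives of orders $0$ to $4$ bounded uniformly in $T$. Then the expectation of
\[
\cF=F\big(L_{j_1}(z_1),\dots,L_{j_r}(z_r)\big)
\]
for the matrices $X_T^{(s_j)}$ differs by $o(1)$ from its expectation in the reference model.
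\end{proposition}

For the reference model we use known results on covariance matrices.

\begin{lemma}[{\cite[Section 2]{FJ}, \cite{LS}, \cite[Corollary 3.19(i)]{KY}}]\label{lem:known}
Assume (b). Let $Z$ be $T\times p$ with independent $N(0,1/p)$ entries, let $\Sigma\ge0$ be deterministic with bounded eigenvalues $t_i$, and put
\[
z_0(u)=-\frac1u+\frac1p\sum_{i=1}^T\frac{t_i}{1+t_iu}.
\]
The edges of the deformed Mar\v cenko--Pastur law of $Z^\top\Sigma Z$ are the values of $z_0$ at its local extrema $u$, and they are ordered in the same way as the numbers $-1/u$. With probability tending to one, all eigenvalues lie within $o(1)$ of the support of this law.

Let $u_*$ be a local extremum for which $|u_*|$, $|z_0''(u_*)|^{-1}$ and $\max_{t_i\neq0}|u_*+1/t_i|^{-1}$ are bounded. Then the extreme eigenvalue at this edge, centered at $z_0(u_*)$ and multiplied by $\pm(2p^2/|z_0''(u_*)|)^{1/3}$, converges to $\mathrm{TW}_1$. The sign is $+$ at a right edge and $-$ at a left edge. At the rightmost edge, the $k$ largest eigenvalues, scaled in this way, converge to $(\mathfrak a_1,\dots,\mathfrak a_k)$.
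\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{The reference model.} Its $m$ pairs are independent, so it suffices to consider one pair $(Y_1,Y_2)$. Condition on $Y_2$ and take $Z=y^{-1/2}Y_1^\top$, $\Sigma=yY_2^\top Y_2$. Let $\lambda_i$ be the eigenvalues of $Y_2^\top Y_2$. In the variable $x=-1/(yu)$,
\[
z_0=x\big(y+t_T(x)\big),\qquad t_T(x)=\frac1T\sum_{i=1}^T\frac{\lambda_i}{x-\lambda_i}.
\]
Let $t(x)$ be the same transform of the Mar\v cenko--Pastur law with bulk $\mathcal I=[(1-\sqrt y)^2,(1+\sqrt y)^2]$. It maps the complement of $\mathcal I$ in the Riemann sphere conformally onto the disc $|t|<\sqrt y$, with inverse $x=(1+t)(y+t)/t$.

By \eqref{gap}, $t=\tau$ corresponds to the point $x_*=2(1+\tau)^2$, at distance at least $c$ from $\mathcal I$. This point lies to the right of $\mathcal I$ for $\tau_+$, and between $0$ and $\mathcal I$ for $\tau_-$. The non-zero $\lambda_i$ lie within $o_P(1)$ of $\mathcal I$. By \cite[Lemma 1.1]{BS} and Cauchy's formula, $t_T-t=O_P(1/T)$ uniformly on a complex disc of fixed radius around $x_*$.

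With $t$ in place of $t_T$, we have $z_0=(1+t)(y+t)^2/t$ and $u=-(y+t)/(yz_0)$. At $t=\tau$,
\[
z_0=b,\qquad\frac{dz_0}{dt}=0,\qquad\frac{d^2z_0}{dt^2}=\frac{2b(4\tau+1)}{(y+\tau)^2},\qquad\frac{du}{dt}=-\frac1{yb},
\]
so that $|d^2z_0/du^2|=2y^2\sigma^3$. The random function $z_0$ therefore has an extremum $u_*$ which satisfies the hypotheses of Lemma \ref{lem:known} with probability tending to one, and
\[
z_0(u_*)=b+O_P(1/T),\qquad\big(2p^2/|z_0''(u_*)|\big)^{1/3}=(1+o_P(1))\,T^{2/3}/\sigma .
\]
As a function of $x$, $z_0$ is strictly convex to the right of all $\lambda_i$ and strictly concave to their left. So this edge is the rightmost one for $\tau_+$ and the leftmost one for $\tau_-$. In the second case the extreme eigenvalue is $l_T$, since $l_T\ge\lambda_{\min}(Y_1^\top Y_1)\lambda_{\min}(Y_2^\top Y_2)\ge c$ with probability tending to one. Thus the conclusions of the theorem hold in the reference model.

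\smallskip\noindent\textbf{Transfer to $X_T$.} Let $\cN(E)$ be the number of eigenvalues of $H$ in $(E,\infty)$. For $E>0$, $l_k\le E^2$ is equivalent to $\cN(E)<k$. Put $\eta_0=T^{-2/3}$. In the reference model, Proposition \ref{prop:gauss}(i) gives
\begin{equation}\label{count}
\tr\frac{\eta_0^2}{(H-E_*)^2+\eta_0^2}=2T^{1/3}\im g(E_*+\ii\eta_0)\prec1 .
\end{equation}
So there is a deterministic $\omega\to\infty$, with $\omega=T^{o(1)}$, such that \eqref{count} is $o_P(\omega)$. For $E=E_*+O(\eta_0)$ and $\eta=\eta_0/\omega^2$, set
\[
\cN^0(E)=2L(E+\ii\eta)-L(E+2\ii\eta),\qquad\mathcal E(E)=L(E-\eta+\ii\eta)-L(E+\eta+\ii\eta).
\]
All four arguments are edge points. These quantities are the traces of $\varphi((H-E)/\eta)$ and $\psi((H-E)/\eta)$, where $\varphi(x)=2\Phi(x)-\Phi(x/2)$ and $\psi(x)=\Phi(x+1)-\Phi(x-1)$. The function $\varphi$ is a distribution function with tails $O(|x|^{-3})$, and $\psi(x)$ is comparable to $(1+x^2)^{-1}$. Hence
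\[
\cN(E+\omega\eta)-C\mathcal E(E)/\omega\le\cN^0(E)\le\cN(E-\omega\eta)+C\mathcal E(E)/\omega .
\]
Since $\mathcal E(E)$ is at most a constant times the trace in \eqref{count}, we have $\mathcal E(E)/\omega\to0$ in probability in the reference model. By Proposition \ref{prop:comp}, the same holds for $X_T$.

Let $\chi$ be smooth and non-increasing, equal to $1$ on $(-\infty,-2/3]$ and to $0$ on $[-1/3,\infty)$. In both models, with probability tending to one, every integer $k$ satisfies
\[
\mathbf 1\{\cN(E-\omega\eta)<k\}\le\chi(\cN^0(E)-k)\le\mathbf 1\{\cN(E+\omega\eta)<k\}.
\]
Multiply these inequalities over finitely many choices of the lag, of $k$ and of $E$, taking $k=T$ at the left edge. Apply Proposition \ref{prop:comp} to the middle product. Up to $o(1)$, the joint distribution function of the singular values of the $X_T^{(s_j)}$ then lies between those of the reference model at arguments shifted by $\pm2\omega\eta=o(T^{-2/3})$. The limiting distribution functions are continuous, and the theorem follows.
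\end{proof}

For identically distributed entries the hypothesis cannot be weakened.

\begin{theorem}\label{thm:iff}
Let the $\varepsilon_{it}$ be independent copies of a fixed real variable with mean zero and variance one. Assume (b), and let $s=s_T\ge1$ be arbitrary. The following are equivalent:

\noindent(i) the tail condition \eqref{tail} holds;

\noindent(ii) $T^{2/3}(l_1-b_+)/\sigma_+$ converges in law to $\mathrm{TW}_1$;

\noindent(iii) $l_1-b_+\to0$ in probability.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
By a union bound, (i) implies (a), and hence (ii). Clearly (ii) implies (iii).

Assume (iii), and let $\varepsilon^*=\max\{|\varepsilon_{i,t+s}|:i\le p/2,\ t\le T\}$. Condition on the rows $i\le p/2$, choose a row $i$ attaining the maximum, and put $v=(\varepsilon_{i,t+s})_{t\le T}$. If $v\neq0$, then for $j>p/2$ we have $X_T(i,j)=\|v\|S_j/T$, where the $S_j=\sum_tv_t\varepsilon_{jt}/\|v\|$ are independent with $\E S_j^2=1$. The Marcinkiewicz--Zygmund and Jensen inequalities give $\E|S_j|\ge c\,\E|\varepsilon_{11}|$. So $\PP(|S_j|\ge c)\ge c$ by the Paley--Zygmund inequality. By Hoeffding's inequality,
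\begin{equation}\label{lower}
l_1\ge\sum_{j>p/2}X_T(i,j)^2\ge c\,(\varepsilon^*)^2/T\quad\text{with probability at least }1-e^{-cT}.
\end{equation}
Thus (iii) gives $\PP(\varepsilon^*>M\sqrt T)\to0$ for a large constant $M$. By independence, $T^2\PP(|\varepsilon_{11}|>M\sqrt T)\to0$, which implies (i).
\end{proof}

\begin{remark}
Take a fixed lag and one infinite array of identically distributed entries. If $l_1-b_+\to0$ almost surely, then \eqref{lower} and the Borel--Cantelli lemmas give $\sum_TT\,\PP(|\varepsilon_{11}|>M\sqrt T)<\infty$, that is, $\E\varepsilon_{11}^4<\infty$. So the fourth moment used in \cite{WY} is necessary for almost sure convergence, although the Tracy--Widom law does not need it.
\end{remark}

We now return to \eqref{factor}, with a fixed number of factors and one lag $s$. The signal is taken to be deterministic; factors independent of the noise are covered by conditioning. Put $\Theta_1=T^{-1/2}\Lambda(f_{s+1},\dots,f_{s+T})$ and $\Theta_2=T^{-1/2}\Lambda(f_1,\dots,f_T)$. With $\tau=\tau_+$, let
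\[
\Omega=\begin{pmatrix}\tau\,\Theta_1\Theta_1^\top&\sqrt{\tau(1+\tau)}\,\Theta_1\Theta_2^\top\\ \sqrt{\tau(1+\tau)}\,\Theta_2\Theta_1^\top&\tau\,\Theta_2\Theta_2^\top\end{pmatrix}.
\]
Let $\tilde l_1\ge\tilde l_2\ge\cdots$ be defined like the $l_k$, with $x_t$ in place of $\varepsilon_t$. The threshold below agrees with the phase transition found in \cite{LWY}.

\begin{corollary}
Assume (a), (b) and $\|\Theta_1\|+\|\Theta_2\|\le C$. Suppose that $\Omega$ has exactly $k_0$ eigenvalues above $y+c$ and none in $[y-c,y+c]$. Then $T^{2/3}(\tilde l_{k_0+i}-b_+)/\sigma_+$, $i=1,\dots,k$, converge jointly in law to $(\mathfrak a_1,\dots,\mathfrak a_k)$.
\end{corollary}

\begin{proof}
Let $\tilde L$ be the smoothed counting function of the pair $(Y_a+\Theta_a)$. It suffices to show that $\tilde L(z)-L(z)\to k_0$ in probability at every edge point. Indeed, Proposition \ref{prop:comp} then holds for $\tilde L-k_0$, and the transfer argument above applies to the counting function minus $k_0$.

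The signal adds to $W$ a matrix $O\mathsf DO^\top$, where $\mathsf D=\diag(\pm1)$ has bounded size and $O$ is real with bounded norm. Hence $\pi(\tilde L-L)$ is the increment of $\arg\det(\mathsf D+uO^\top GO)$ over $0\le u\le1$. This matrix is invertible and $\im G\ge0$, so its eigenvalues stay in the closed upper half-plane with the origin removed. The increment is thus the change in the sum of their arguments, taken in $[0,\pi]$.

Write $\Pi=\Pi(g_*)$, and let $n_\pm$ count positive and negative eigenvalues. The Schur complement of the lower block in $\Pi^{-1}+O\mathsf DO^\top$ is $(\Omega-y)/|g_*|$. So $\Pi^{-1}+O\mathsf DO^\top$ has a bounded inverse, and by Woodbury's formula so does $\mathsf D+O^\top\Pi O$. By \eqref{isoP} below, $O^\top GO=O^\top\Pi O+o_P(1)$. Therefore
\[
\tilde L-L+o_P(1)=n_-(\mathsf D+O^\top\Pi O)-n_-(\mathsf D)=n_+(\Pi^{-1}+O\mathsf DO^\top)-n_+(\Pi^{-1})=n_+(\Omega-y)=k_0 .
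\]
The second equality comes from computing the inertia of $\left(\begin{smallmatrix}\Pi^{-1}&O\\O^\top&-\mathsf D\end{smallmatrix}\right)$ with each of its two Schur complements.
\end{proof}

\section{Comparison with independent Gaussian matrices}\label{sec:comp}

We prove Proposition \ref{prop:comp} by passing first to bounded entries, then to Gaussian entries, and finally to independent factors. The first two steps use the interpolation of \cite{KY}. Given variables $\xi^0_\alpha,\xi^1_\alpha$, let the $w_\alpha$ be independent, distributed as $\xi^1_\alpha$ with probability $\theta$ and as $\xi_\alpha^0$ otherwise. Let $\cF_\alpha(u)$ denote $\cF$ with $w_\alpha$ replaced by $u$. Then
\begin{equation}\label{bern}
\frac d{d\theta}\E\cF=\sum_\alpha\E\big[\cF_\alpha(\xi^1_\alpha)-\cF_\alpha(\xi_\alpha^0)\big],
\end{equation}
where $\xi_\alpha^0,\xi_\alpha^1$ are independent of the other entries. All estimates below are uniform in $\theta$.

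\begin{proof}[Proof of Proposition \ref{prop:comp}]
\textbf{Reduction to bounded entries.} By (a) there is $\delta=\delta_T\to0$, with $\delta\ge1/\log T$, such that $\max|\varepsilon_\alpha|\le\delta\sqrt T$ with probability tending to one. We may therefore replace $\varepsilon_\alpha/\sqrt T$ by
\[
\xi^1_\alpha=T^{-1/2}\varepsilon_\alpha\mathbf 1\{|\varepsilon_\alpha|\le\delta\sqrt T\}.
\]
The third moments $c_\alpha=\E\varepsilon_\alpha^3$ are bounded. Let $\beta_\alpha$ be the two-point variable with moments $0,1,c_\alpha$, which is uniformly bounded, and put $\xi_\alpha^0=\beta_\alpha/\sqrt T$. Integrating the tail bound in (a) gives
\begin{equation}\label{match}
\big|\E(\xi_\alpha^1)^k-\E(\xi_\alpha^0)^k\big|\le CT^{-2}\delta^{k-4}\quad(k=1,2,3),\qquad\E(\xi_\alpha^1)^4+\E(\xi_\alpha^0)^4\le CT^{-2}\log T .
\end{equation}

Take $q=T^{-1/10}$, and condition on the set $\mathcal B=\{\alpha:|w_\alpha|>q\}$ and on the entries in it. Since $\PP(\alpha\in\mathcal B)\le CT^{-8/5}$, we have $|\mathcal B|\le T^{1/2}$ with high probability. The probability that some row or column contains more than $\delta^{-1/2}$ elements of $\mathcal B$ is at most $CT(CT^{-3/5})^{\delta^{-1/2}}$, which is smaller than any power of $T$. Outside these exceptional events, the entries in $\mathcal B$ form a matrix of norm at most $\delta^{1/2}$ and of Hilbert--Schmidt norm at most $T^{1/4}$.

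The other entries are conditionally independent and bounded by $q$. They have mean $O(T^{-2}q^{-3})$, variance $T^{-1}+O(T^{-2}q^{-2})$ and third absolute moment $O(T^{-3/2})$. In particular, under the conditional law,
\[
\sum_\alpha(\var w_\alpha-1/T)^2\le T^{-3/2}+CT^{-8/5}\le q^4/T .
\]
So every pair is conditionally admissible, and Proposition \ref{prop:weak} applies. Since $\|\Pi_*-\Pi(g_*)\|=o(1)$, the case $\theta=1$ shows that the original matrices satisfy
\begin{equation}\label{isoP}
x^\top\big(G-\Pi(g_*)\big)x'\to0\quad\text{in probability}
\end{equation}
at every edge point, for deterministic unit vectors $x,x'$.

Write $\Delta_\alpha=O_\alpha\mathsf JO_\alpha^\top$, with $O_\alpha=(e_{1i},e_{2i},\tilde e_{1t},\tilde e_{2t})$ and a fixed real $4\times4$ matrix $\mathsf J$. Because $\Pi_*$ is real and bounded, with high probability $\mathsf G=O_\alpha^\top GO_\alpha$ has norm at most $C$ and imaginary part $O(T^{-c})$. Changing $w_\alpha$ by $u$ replaces $\mathsf G$ by $\mathsf G(I+u\mathsf J\mathsf G)^{-1}$, which preserves both properties for $|u|\le2\delta$. By \eqref{dL} and the chain rule,
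\begin{equation}\label{small}
\sup_{|u|\le\delta}|\cF_\alpha^{(k)}(u)|\prec T^{-c},\qquad1\le k\le4 .
\end{equation}
Expand $\cF_\alpha$ at $0$ to third order in \eqref{bern}. There are $O(T^2)$ summands, so \eqref{match} and \eqref{small} give $\frac d{d\theta}\E\cF=o(1)$.

\smallskip\noindent\textbf{Reduction to Gaussian entries.} Now let $\xi_\alpha^1=\beta_\alpha/\sqrt T$ and $\xi_\alpha^0\sim N(0,1/T)$. All pairs are standard, and \eqref{small} holds as before. The event $|\xi^0_\alpha|>\delta$ is negligible and the first two moments agree. Taylor's formula gives
\begin{equation}\label{third}
\frac d{d\theta}\E\cF=\frac1{6T^{3/2}}\sum_\alpha c_\alpha\,\E\,\partial_\alpha^3\cF+o(1).
\end{equation}
Here \eqref{small} with $k=4$ was also used to replace $\cF_\alpha'''(0)$ by $\cF_\alpha'''(w_\alpha)=\partial^3_\alpha\cF$.

By \eqref{dL}, $\partial^3_\alpha\cF$ is a finite sum of terms. Each is a bounded coefficient, not depending on $\alpha$, times three factors $v^\top Gv'$, where $G$ stands for one of the resolvents or its conjugate. Among the six vectors, three are of the form $e_{ai}$ and three of the form $\tilde e_{at}$. Call a factor \emph{mixed} if it contains one vector of each kind. The number of mixed factors is one or three. By Proposition \ref{prop:weak}, a mixed factor is $O_\prec(\Psi)$ with $\Psi=T^{-1/6-c}$. So terms with three mixed factors contribute $O_\prec(T^{1/2}\Psi^3)=o(1)$ to \eqref{third}.

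Every other product has the form $\phi_i\tilde\phi_tM_{it}$, with $M_{it}$ mixed. By Proposition \ref{prop:weak}, $\phi_i=\phi+O_\prec(\Psi)$ and $\tilde\phi_t=\tilde\phi\,\pi_t+O_\prec(\Psi)$. Here $\phi,\tilde\phi\prec1$ do not depend on $i,t$, and $\pi_t$ is a deterministic number of the form $(P_aP_b^\top)_{tt}$. Hence
\[
\phi_i\tilde\phi_t=\phi\,\tilde\phi_t+(\phi_i-\phi)\,\tilde\phi\,\pi_t+O_\prec(\Psi^2).
\]
The deterministic vectors $\sum_ic_{it}e_{ai}$ and $\sum_tc_{it}\pi_t\tilde e_{at}$ have norm $O(\sqrt T)$. So both $\sum_ic_{it}M_{it}$ and $\sum_tc_{it}\pi_tM_{it}$ are $O_\prec(\sqrt T\Psi)$. The contribution to \eqref{third} is $O_\prec(\Psi+T^{1/2}\Psi^3)=o(1)$.

\smallskip\noindent\textbf{Decoupling the factors.} It remains to move from $\theta=1$ to $\theta=0$ in \eqref{family}. Gaussian integration by parts gives
\begin{equation}\label{interp}
\frac d{d\theta}\E\cF=\frac12\sum_{(j,a)\ne(k,b)}\ \frac1T\sum_{i,t,t'}K_{ja,kb}(t,t')\,\E\frac{\partial^2\cF}{\partial Y_{ja}(i,t)\,\partial Y_{kb}(i,t')} .
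\end{equation}
For $G=G_j(z)$ we have $\partial L_j(z)/\partial Y_{ja}(i,t)=\frac2\pi\im G_{a\bar a}(i,t)$ and
\[
\frac{\partial G_{a\bar a}(i,t)}{\partial Y_{jb}(i,t')}=-G_{ab}(i,i)\,G_{\bar b\bar a}(t',t)-G_{a\bar b}(i,t')\,G_{b\bar a}(i,t).
\]
After summing over $i,t,t'$, the right side of \eqref{interp} becomes the expectation of a finite sum of terms of two kinds, with bounded coefficients:
\[
\big\{\im G_j(z)\,I_{ab}\,\im G_k(z')\big\}_{ab},\qquad\text{and, for $j=k$,}\qquad\im\big(T[G]_{ab}\{G\}_{ab}+\{GI_{ba}G\}_{ab}\big).
\]
In both, $(a,b)$ is off-diagonal. For $j=k$ we have $[\Pi(g)]_{ab}=\{\Pi(g)\}_{ab}=0$, so $T[G]_{ab}\{G\}_{ab}\prec T^{-1/3}$ by Proposition \ref{prop:gauss}(i). In the remaining terms, write each imaginary part as a difference of values at conjugate points. The constants $\varkappa$ of Proposition \ref{prop:gauss}(ii) cancel, leaving $O_\prec(T^{-1/6})$. Thus \eqref{interp} is $o(1)$, and integrating the three interpolations proves the proposition.
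\end{proof}

\section{Derivation of the resolvent estimates}\label{sec:res}

Both propositions start from the identity
\begin{equation}\label{dyson}
(B-\cS[G])\,G=I-D,\qquad D:=WG+\cS[G]G .
\end{equation}
We first draw the consequences of $D$ being small, and then estimate $D$.

\subsection{Equations for $g$ and $d$}

Put $h_{ab}=\av{J_{ab}^\top G}$ and $\rho=T^{-1}\tr K^\top K\in[0,1]$. The matrix $B-\cS[G]$ is block diagonal. Its upper part has blocks $-(z\delta_{ab}+h_{ab})I_p$, and its lower part is $-\Xi(g,d)$, where
\[
\Xi(g,d)=g+Q+d\,\mathbf K,\qquad\mathbf K=\begin{pmatrix}0&K\\K^\top&0\end{pmatrix}.
\]
Let $\mathcal U\subset\mathbb C^2$ be the union of two balls around $(0,0)$ and $(g_*,0)$, with a fixed radius so small that $\Xi^{-1}$ is bounded on $\mathcal U$. Define
\[
\err=\max_{a,b}\ \sup_{(u,v)\in\mathcal U}\Big(|\av{I_{ab}D}|+\big|\av{J_{ab}^\top\diag(0,\Xi(u,v)^{-1})D}\big|\Big).
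\]
By the net argument, a bound $\av{\sA D}\prec\Psi$ for all $\sA$ implies $\err\prec\Psi$.

\begin{lemma}\label{lem:stab}
If $(g,d)\in\mathcal U$, then, with constants not depending on $z$,
\begin{equation}\label{two}
y+g\big(z+h(g)\big)=O(|d|^2+\err),\qquad d\,\big(z+h(g)+\rho\,g\,h(g)^2\big)=O(|d|^2+\err).
\end{equation}
There is $c_0>0$ such that, if $|z-E_*|+|g-g_*|+|d|\le c_0$, then
\begin{equation}\label{stab}
|d|\le C\err,\qquad|g-g_*|^2\le C(|z-E_*|+\err),
\end{equation}
and $B-\cS[G]-\Pi(g)^{-1}$ is a linear combination of the $I_{ab}$ and $J_{ab}$ with coefficients $O(\err)$.
\end{lemma}

\begin{proof}
By \eqref{dyson}, the lower part of $G$ is $-\Xi^{-1}$ times the lower part of $I-D$. With $R=R(g)$,
\[
-\Xi^{-1}=R+d\,R\mathbf KR+O(|d|^2)
\]
in norm. The diagonal blocks of $R\mathbf KR$ are multiples of $K+K^\top$, and its block $(\bar1,\bar2)$ is $h(g)^2K+(1-g^2)^{-2}K^\top$. Since $\tr K=\tr K^2=0$,
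\[
h_{aa}=h(g)+O(|d|^2+\err),\qquad h_{12}=h_{21}=\rho\,h(g)^2d+O(|d|^2+\err).
\]
The traces of the blocks $(1,1)$ and $(1,2)$ of \eqref{dyson} give
\[
(z+h_{11})g+h_{12}d=-y+O(\err),\qquad(z+h_{11})d+h_{12}g=O(\err),
\]
and \eqref{two} follows.

At $(z,g)=(E_*,g_*)$, the coefficient of $d$ in \eqref{two} equals $-(y-\rho\tau^2)/g_*$. By \eqref{gap} it is bounded away from zero. For small $c_0$ we obtain $d=O(\err)$, and then $z-\zeta(g)=O(\err)$. This gives the last assertion. Together with \eqref{crit} it also gives \eqref{stab}.
\end{proof}

\subsection{An isotropic bound for the error}

The next lemma adapts the method of \cite{HKR}. Here one variable occupies several entries of $W$, and only \eqref{M1} and \eqref{M2} are assumed.

\begin{lemma}\label{lem:iso}
Consider an admissible pair, and let $|z|\le C$, $\im z\ge1/T$. Let $\Gamma\ge1$ and $\Psi\ge q$ be deterministic, with $\Gamma^7\Psi\le T^{-c}$. Suppose that $G\prec\Gamma$ and that $\|Gx\|\prec\sqrt T\,\Psi$ uniformly in deterministic unit vectors $x$. Then
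\[
D-VG\prec\Gamma^7\Psi\qquad\text{and}\qquad\err\prec\Gamma^7\Psi .
\]
\end{lemma}

\begin{proof}
By \eqref{M2}, $\|V\|_1\le CTq$, so $\av{\sA VG}\prec\Gamma q$. It therefore suffices to prove the first bound. Fix real unit vectors $x,x'$, put $u_\alpha=x^\top\Delta_\alpha Gx'$, and let
\begin{align}
Z=x^\top(D-VG)x'&=\sum_\alpha(w_\alpha-\E w_\alpha)u_\alpha+x^\top\cS[G]Gx'\label{Z1}\\
&=x^\top x'-x^\top(B+V)Gx'+x^\top\cS[G]Gx' .\label{Z2}
\end{align}

\noindent\textbf{Bounds on derivatives.} By \eqref{Z2}, $Z$ is a constant plus boundedly many terms $v^\top Gx'$ and $\av{\sA G}\,v^\top Gx'$, with deterministic bounded vectors $v$. Let $\mathcal V$ consist of these vectors and $x'$. Set
\[
\mu_i=\Psi+\sum_{a,\,v\in\mathcal V}|e_{ai}^\top Gv|,\quad\tilde\mu_t=\Psi+\sum_{a,\,v\in\mathcal V}|\tilde e_{at}^\top Gv|,\quad x_i=\sum_a|e_{ai}^\top x|,\quad\tilde x_t=\sum_a|\tilde e_{at}^\top x| .
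\]
Then $\mu_i,\tilde\mu_t\prec\Gamma$, $\sum\mu_i^2+\sum\tilde\mu_t^2\prec T\Psi^2$ and $\sum x_i^2+\sum\tilde x_t^2\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sums}
T^{-3/2}\sum_{i,t}x_i\,\mu_i^{\,\beta}\,\tilde\mu_t^{\,\gamma}\prec\Psi^{\beta+\gamma},\qquad\beta\in\{0,1\},\ \gamma\in\{0,1,2\},
\end{equation}
and the same holds with the roles of $i$ and $t$ exchanged.

For $k\ge1$ we have $\partial_\alpha^k\av{\sA G}\prec\Gamma^{k-1}\Psi^2$. Indeed, each of its terms contains one factor $T^{-1}v^\top G\sA Gv'\prec\Psi^2$ and $k-1$ factors $v^\top Gv'$. From $\partial^k_\alpha G=(-1)^kk!(G\Delta_\alpha)^kG$ we now get
\begin{equation}\label{ders}
\begin{aligned}
|u_\alpha|&\le x_i\tilde\mu_t+\tilde x_t\mu_i,&\partial^k_\alpha u_\alpha&\prec\Gamma^k(x_i+\tilde x_t)(\mu_i+\tilde\mu_t),\\
\partial_\alpha Z&\prec\Gamma\mu_i\tilde\mu_t,&\partial_\alpha^kZ&\prec\Gamma^k(\mu_i+\tilde\mu_t)^2 .
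\end{aligned}
\end{equation}

\noindent\textbf{Cumulant expansion.} For a centered variable $\xi$ with cumulants $\kappa_r$,
\[
\E\,\xi f(\xi)=\sum_{r=1}^{r_0}\frac{\kappa_{r+1}}{r!}\E f^{(r)}(\xi)+O\Big(\sum_{k=0}^{r_0+1}\E|\xi|^k\;\E\Big[|\xi|^{r_0+2-k}\sup_{|u|\le|\xi|}|f^{(r_0+1)}(u)|\Big]\Big).
\]
This follows from Taylor's formula, since the sum is exact for polynomials of degree at most $r_0$. Fix $N\ge1$. In $\E|Z|^{2N}$ write one factor $Z$ as in \eqref{Z1}, and apply the expansion to $\xi=w_\alpha-\E w_\alpha$ and $f=u_\alpha Z^{N-1}\bar Z^N$. We claim that, for every $\nu>0$ and large $T$,
\begin{equation}\label{rec}
\E|Z|^{2N}\le T^\nu\sum_{j=0}^{2N-1}(\Gamma^7\Psi)^{j+1}\,\E|Z|^{2N-1-j}.
\end{equation}
By H\"older's and Markov's inequalities, this proves the lemma.

Since $q\Gamma\le T^{-c}$, the formula $\mathsf G(I+u\mathsf J\mathsf G)^{-1}$ of Section \ref{sec:comp} and the resolvent identity show that $G\prec\Gamma$ persists when one entry of $w$ changes by $O_\prec(q)$. So the remainders sum to $O_\prec(T^2(q\Gamma)^{r_0}\Gamma^{C_N})$, which is at most $\Psi^{2N}$ for large $r_0$. For \eqref{rec} it remains to show the following: terms in which $j$ of the factors $Z,\bar Z$ are differentiated have, after summation over $\alpha$, a coefficient $O_\prec((\Gamma^7\Psi)^{j+1})$.

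\smallskip\noindent\textbf{The terms with $r=1$.} Here $j\le1$. Replacing $\var w_\alpha$ by $1/T$ changes the coefficients by
\[
O_\prec\Big(\Gamma^4\sum_\alpha|\var w_\alpha-1/T|\,(x_i+\tilde x_t)\Big)=O_\prec(\Gamma^4q^2),
\]
by \eqref{M2} and \eqref{ders}. Next, $T^{-1}\sum_\alpha\partial_\alpha u_\alpha=-x^\top(\cS[G]+\cR[G])Gx'$. The first part cancels the last term of \eqref{Z1}, and the second is $O_\prec(\Psi^2)$.

The sum $T^{-1}\sum_\alpha u_\alpha\partial_\alpha Z$ is obtained by differentiating \eqref{Z2} with $-G\Delta G$ in place of $\partial_\alpha G$, where $\Delta=T^{-1}\sum_\alpha u_\alpha\Delta_\alpha$. This matrix is
\[
\frac1T\sum_{a,b}\big[(I_{ba}x)(J_{ba}Gx')^\top+(J_{ba}x)(I_{ba}Gx')^\top\big]
\]
plus its transpose. In each summand one vector is deterministic and bounded, and the other has norm $O_\prec(\sqrt T\Psi)$. Hence $v^\top G\Delta Gx'\prec\Gamma\Psi^2$. Since $\|G\|\le\|G\|_\HS\prec T\Psi$, also $\av{\sA G\Delta G}\prec\Psi^3$. The coefficient is therefore $O_\prec(\Gamma^2\Psi^2)$. The same argument applies to $\bar Z$.

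\smallskip\noindent\textbf{The terms with $r\ge2$.} By \eqref{M1}, $|\kappa_{r+1}|\le C_rT^{-3/2}\Psi^{r-2}$. We must bound $\Psi^{r-2}\Upsilon$, where
\[
\Upsilon=T^{-3/2}\sum_\alpha|\partial_\alpha^{k_0}u_\alpha|\prod_{l=1}^j|\partial_\alpha^{k_l}Z|,\qquad k_0+\dots+k_j=r,\quad k_1,\dots,k_j\ge1 .
\]
Insert \eqref{ders}. By symmetry we treat only the part containing $x_i$. We keep a few of the factors $\mu_i,\tilde\mu_t$ for use in \eqref{sums}, and bound the others by $\Gamma$. The total power of $\Gamma$ is at most $r+2j+1\le3r+1$.
\begin{itemize}
\item If $j\le r-2$, keep $x_i(\mu_i+\tilde\mu_t)$. Then $\Upsilon\prec\Gamma^{3r+1}\Psi$.
\item If $j=r-1$ and some $k_l$ with $l\ge1$ equals $1$, keep $x_i\mu_i\tilde\mu_t$. If there is no such $l$, then $r=2$, $k_0=0$, $k_1=2$, and we keep $x_i\tilde\mu_t(\mu_i+\tilde\mu_t)$. In both cases $\Upsilon\prec\Gamma^{3r+1}\Psi^2$.
\item If $j=r$, then $k_0=0$ and $k_1=1$. Keep $x_i\mu_i\tilde\mu_t^2$. Then $\Upsilon\prec\Gamma^{3r+1}\Psi^3$.
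\end{itemize}
With $\ell=\max(r-1,j+1)$ we have $3r+1\le7\ell$. So in every case $\Psi^{r-2}\Upsilon\prec(\Gamma^7\Psi)^\ell\le(\Gamma^7\Psi)^{j+1}$. This proves \eqref{rec}.
\end{proof}

\subsection{The estimate for admissible pairs}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $E+\ii\eta_T$ be the edge point, and let $\eta_0>0$ be a small constant.

\smallskip\noindent\textbf{The initial scale.} The equation $\zeta(g)=z$ is the Mar\v cenko--Pastur equation for $g/y$, with ratio $1/y$ and population $(\delta_y+\delta_{-y})/2$. By \cite{SB}, for $z\in\mathbb C^+$ it has a unique solution $g_0(z)\in\mathbb C^+$, and $g_0/y$ is the Stieltjes transform of a probability measure.

Take $z\in\ii[M,M+1]$ with a large constant $M$. Then $\|G\|\prec1$, so Lemma \ref{lem:iso} applies with $\Gamma=1$ and $\Psi=q$, giving $\err\prec q$. Since $|g|,|d|,|g_0|\le y/M$, the equations \eqref{two} yield $|d|+|g-g_0|=O(\err)$. The functions $d$ and $g-g_0$ are analytic on $\mathbb C^+$ and bounded by $2y/\im z$. By Montel's theorem and the identity theorem, they are $o(1)$ on every compact subset of $\mathbb C^+$, with high probability.

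For $z=E+\ii\eta_0$, \eqref{crit} shows that $\zeta(g)=z$ has the roots $g_*\pm\sqrt{2(z-E_*)/\zeta''(g_*)}+O(\eta_0)$. One of them lies in $\mathbb C^+$, and so it is $g_0(z)$. Hence $|g-g_*|+|d|\le C\sqrt{\eta_0}$ at $E+\ii\eta_0$, with high probability.

\smallskip\noindent\textbf{Induction on scales.} Put $\Psi=q+T^{-1/7}$ and $\Gamma=T^\nu$, where $0<\nu<1/21$ is so small that $\Gamma^7\Psi\le T^{-c}$. Suppose that $G(E+\ii\eta)\prec\Gamma$ uniformly for $\eta\in[\eta_1,\eta_0]$, with some $\eta_1\ge\eta_T$. This is true for $\eta_1=\eta_0$. By \eqref{ward}, $\|Gx\|^2\prec\Gamma T^{2/3}\le T\Psi^2$. Lemma \ref{lem:iso} then gives $D-VG\prec T^{-c}$ and $\err\prec T^{-c}$, simultaneously on this segment.

The hypothesis of \eqref{stab} holds at $\eta_0$. Wherever it holds on the segment, \eqref{stab} improves it to $|z-E_*|+|g-g_*|+|d|\le c_0/2$, provided $\eta_0$ is small. By continuity, with high probability the conclusions of Lemma \ref{lem:stab} hold on the whole segment. Thus $B+V-\cS[G]$ differs from $\Pi_*^{-1}$ by $O(\sqrt{|z-E_*|+\err})$ in norm, and so it has a bounded inverse. By \eqref{dyson},
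\[
G=(B+V-\cS[G])^{-1}\big(I-(D-VG)\big).
\]
The inverse is random only through the scalars $g,d,h_{ab}$, so the net argument gives
\begin{equation}\label{seg}
G-\Pi_*\prec\sqrt{|z-E_*|+T^{-c}} .
\end{equation}
In particular $G\prec1$ on the segment. By \eqref{mono} and polarization, $G\prec\Gamma$ down to $\max(\eta_1/\Gamma,\eta_T)$. After a bounded number of steps we reach $\eta_T$. There \eqref{stab} and \eqref{seg} give the first assertion, with a smaller $c$.

\smallskip\noindent\textbf{Standard pairs.} As $\Pi_*$ is real, $\im G\prec T^{-c}$ at the edge point, and we may assume $c<2/3$. By \eqref{ward}, Lemma \ref{lem:iso} now applies with $\Gamma=1$ and $\Psi=T^{-1/6-c/2}$. It gives $D\prec\Psi$ and $\err\prec\Psi$. Rewrite \eqref{dyson} as
\begin{equation}\label{GPi}
G-\Pi(g)=-\Pi(g)D-\Pi(g)\big(B-\cS[G]-\Pi(g)^{-1}\big)G .
\end{equation}
The matrix $\Pi(g)$ is a combination of three deterministic matrices with coefficients $O_\prec(1)$. So the last assertion of Lemma \ref{lem:stab} gives $G-\Pi(g)\prec\Psi$.
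\end{proof}

\subsection{The estimates for the Gaussian family}

For Gaussian entries, traces of $D$ are much smaller than Lemma \ref{lem:iso} indicates. We obtain this from Meyer's inequality \cite[Proposition 1.5.8]{Nualart}. If the $w_\alpha$ are independent $N(0,1/T)$, and $u=(u_\alpha(w))$ is smooth with derivatives of polynomial growth, it states that
\begin{equation}\label{meyer}
\Big\|\sum_\alpha\Big(w_\alpha u_\alpha-\frac1T\partial_\alpha u_\alpha\Big)\Big\|_{L^k}\le\frac{C_k}{\sqrt T}\Big\|\Big(\sum_\alpha|u_\alpha|^2\Big)^{1/2}\Big\|_{L^k}+\frac{C_k}T\Big\|\Big(\sum_{\alpha,\beta}|\partial_\beta u_\alpha|^2\Big)^{1/2}\Big\|_{L^k}
\end{equation}
for $k\ge2$, with $C_k$ independent of the dimension. Since the $P_a$ are isometries, we also have
\begin{equation}\label{bessel}
\sum_\alpha|\tr\Delta_\alpha M|^2\le C\|M\|_\HS^2,\qquad\sum_{\alpha,\beta}|\tr\Delta_\alpha M\Delta'_\beta M'|^2\le C\|M\|_\HS^2\|M'\|_\HS^2
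\end{equation}
for all matrices $M,M'$. For the second bound, note that each term of the trace is a product $(v_1^\top Mv_2)(v_3^\top M'v_4)$ in which each of the four summation indices occurs exactly once.

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
\textbf{One resolvent.} We may assume $z\in\mathbb C^+$. Suppose $g-g_*\prec\vartheta$ with $T^{-1/3}\le\vartheta\le1$. By Proposition \ref{prop:weak} this is true for $\vartheta=1$, and the hypothesis of \eqref{stab} holds with high probability. By \eqref{schur},
\[
\|G\|^2_\HS\prec T\im g/\eta+T\prec T^{5/3}\vartheta .
\]
Apply \eqref{meyer} to $u_\alpha=\av{\sA\Delta_\alpha G}$. The sum on its left side is $\av{\sA D}+\av{\sA\cR[G]G}$, and $|\av{\sA\cR[G]G}|\le CT^{-2}\|G\|_\HS^2$. With \eqref{bessel} we get
\[
\av{\sA D}\prec T^{-3/2}(T^{5/3}\vartheta)^{1/2}+T^{-2}\,T^{5/3}\vartheta\le2T^{-1/3}\vartheta .
\]
Now \eqref{stab} gives $g-g_*\prec(T^{-1/3}\vartheta)^{1/2}$. Iterating, we obtain
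\[
g-g_*\prec T^{-1/3},\qquad\|G\|_\HS\prec T^{2/3},\qquad\av{\sA D}\prec T^{-2/3},\qquad\err\prec T^{-2/3}.
\]
Part (i) follows from \eqref{GPi}, Lemma \ref{lem:stab} and $\av{\sA G}\prec1$.

\smallskip\noindent\textbf{Two resolvents.} Put $M=GI_{ab}G'$, and let $g'$ be the scalar attached to $G'$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{trivial}
\av{\sA M}\prec T^{-1}\|G\|_\HS\|G'\|_\HS\prec T^{1/3}.
\end{equation}
Suppose that $[M]_{ab}\prec\vartheta$, with some $\vartheta\ge1$, for all four choices of $z$ or $\bar z$ and $z'$ or $\bar z'$. By \eqref{trivial} this is true for $\vartheta=T^{1/3}$. Then \eqref{ward} and part (i) give
\[
\|M\|_\HS^2=\tr(I_{ab}^\top G^*GI_{ab}G'G'^*)\prec T^{7/3}\big|[\im G\,I_{ab}\im G']_{ab}\big|+T^{4/3}\prec T^{7/3}\vartheta .
\]

We have $\partial_\alpha M=-G\Delta_\alpha M-M\Delta'_\alpha G'$. For $u_\alpha=\av{\sA\Delta_\alpha M}$, the sum in \eqref{meyer} therefore equals
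\[
\av{\sA D_2}+\av{\sA(\cR[G]M+\cR'[M]G')},\qquad D_2:=WM+\cS[G]M+\cS'[M]G' .
\]
The second term is at most $CT^{-2}(\|G\|_\HS+\|G'\|_\HS)\|M\|_\HS$. By \eqref{meyer} and \eqref{bessel},
\[
\av{\sA D_2}\prec\big(T^{-3/2}+T^{-2}\,T^{2/3}\big)\,T^{7/6}\sqrt\vartheta\le2T^{-1/6}\sqrt\vartheta .
\]
The identity $(B+W)M=I_{ab}G'$ reads
\[
(B-\cS[G])M=(I_{ab}+\cS'[M])G'-D_2 .
\]
Inside a normalized trace, we may replace $B-\cS[G]$ by $\Pi(g)^{-1}$ on the left and the factor $G'$ by $\Pi(g')$ on the right. By Lemma \ref{lem:stab}, part (i) and \eqref{trivial}, each replacement costs $O_\prec(T^{-2/3}\,T^{1/3})$. Consequently
\begin{equation}\label{Meq}
\av{\sA M}=\av{\sA\,\Pi(g)\,(I_{ab}+\cS'[M])\,\Pi(g')}+O_\prec(T^{-1/6}\sqrt\vartheta).
\end{equation}

Let $(a',b')$ be off-diagonal, and put $\rho'=T^{-1}\|K_{ja',kb'}\|_\HS^2\in[0,1]$. Choose $\sA$ in \eqref{Meq} so that the left side is $[M]_{a'b'}$, and then so that it is $\{M\}_{a'b'}$. By the orthogonality \eqref{orth}, the other coefficients of $\cS'[M]$ drop out. We obtain the closed system
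\begin{align*}
[M]_{a'b'}&=\frac{gg'}y\big(\delta_{aa'}\delta_{bb'}+\theta\{M\}_{a'b'}\big)+O_\prec(T^{-1/6}\sqrt\vartheta),\\
\{M\}_{a'b'}&=\theta\rho'\,h(g)h(g')\,[M]_{a'b'}+O_\prec(T^{-1/6}\sqrt\vartheta).
\end{align*}
Since $g_*$ is real, both $g$ and $g'$ equal $g_*+O_\prec(T^{-1/3})$, in either half-plane. By \eqref{crit}, the determinant of the system is
\[
1-\theta^2\rho'\tau^2/y+O_\prec(T^{-1/3}),
\]
and by \eqref{gap} it is bounded away from zero. Hence $[M]_{a'b'}$ and $\{M\}_{a'b'}$ are within $O_\prec(T^{-1/6}\sqrt\vartheta)$ of the solution of the exact system with $g=g'=g_*$. That solution is bounded, deterministic and independent of $z,z'$.

Taking $\vartheta=T^{1/3}$ and $(a',b')=(a,b)$, we find $[M]_{ab}\prec1$ for all four choices of conjugation. The argument can therefore be repeated with $\vartheta=1$, which gives part (ii).
\end{proof}

\end{document}
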